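\documentclass[twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{remrk}{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\Aon}{A_{\mathrm{on}}}
\newcommand{\Ps}[1]{P_{\mathrm{sig},#1}}
\newcommand{\Pn}[1]{P_{\mathrm{int},#1}}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\title{Why Does Zero-Forcing Throughput Concentrate\\
under Finite Rate Feedback?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the zero-forcing broadcast channel with $L$ transmit
antennas, $s$ active single-antenna users and finite rate feedback. Dai, Liu,
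Rider and Gao found the limit of each user's throughput when $L$, $s$ and the
feedback rates grow in proportion, and deduced that there is a unique best
fraction of users to turn on. We give a short, self-contained proof. The beams
need only be examined two at a time: two zero-forcing beams overlap exactly
like two independent isotropic vectors in dimension $L-s+2$. Chebyshev's
inequality then yields the limit, with no random matrix theory and no
quantization theory. The calculation also shows that the interference
concentrates if and only if $L-s\to\infty$, which corrects an endpoint of the
original statement. Uniqueness of the best fraction follows from Jensen's
inequality, by an argument that covers the previously omitted case of user
distributions with mass points.
\end{abstract}

\section{Introduction}

A base station with $L$ antennas can serve up to $L$ users at once by zero
forcing. When it learns the channels through finite rate feedback, every beam
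leaks some power to every other user. At a fixed feedback rate this leakage
caps the throughput at high signal-to-noise ratio (SNR) \cite{Jindal}, and it
can pay to turn on only $s<L$ users.

Dai, Liu, Rider and Gao \cite{DLRG} quantified this tradeoff for users with
unequal path losses and feedback rates. Their main theorem
\cite[Theorem~1]{DLRG} gives the limiting signal power, interference power and
throughput of an on-user. From it they obtain the limiting throughput per
antenna, called the spatial efficiency, and the uniqueness of the best ratio
$s/L$ \cite[Theorems~2 and~3]{DLRG}. Their proof of the main theorem imports a
result on Grassmannian quantization \cite{DLR} and treats the signal in three
lemmas. The law of large numbers for the interference, whose terms are
dependent, is asserted without proof. Their uniqueness proof uses three more
lemmas and a second derivative, and leaves out distributions with mass points.

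Later work has approached the dependent interference terms in two ways. One is
random matrix theory. Wagner et al.\ \cite{WCDS} derive deterministic
equivalents for zero forcing under an additive error model, with $s/L$ bounded
away from one, and optimize the load for homogeneous users. Muharar et al.\
\cite{MZE} treat random codebooks with regularized inversion. These methods
handle correlated or multicell channels, which ours does not, but they rest on
the spectral theory of large matrices. The other way is approximation. Ammar
et al.\ \cite{Ammar} add the variances of the individual terms in a multicell
model, while Schiessl et al.\ \cite{Schiessl} point out the correlation and
work with approximate bounds.

Here the correlation is computed exactly, in a few lines. The resulting proof
has three ingredients.
\begin{itemize}
\item The quantization error has an explicit distribution, from which its
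limit can be read off.
\item Two beams have mean squared overlap $1/(L-s+2)$. This is also the
covariance of two normalized interference terms, so Chebyshev's inequality
proves the main theorem.
\item By Jensen's inequality, any stationary point of the spatial efficiency
is strictly better than every other point. No second derivative is needed, and
mass points require no separate treatment.
\end{itemize}

Several tools are borrowed. The distribution of the quantization error is due
to Au-Yeung and Love \cite{AYL}; see Santipach and Honig \cite{SH} for its
limit. The splitting of a channel into its codeword and an isotropic error is
from Jindal \cite{Jindal}. Its Gaussian form, and the outline of our signal
calculation, are from \cite{DLRG}. The overlap identity is the complex version
of Fisher's projection argument for partial correlations \cite{Fisher}. Our
contributions are its use for the interference, the resulting sharp condition,
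and the uniqueness argument. All the borrowed steps are proved below.

\section{System Model}

We use the model of \cite{DLRG}. There are $L$ antennas and $m\ge L$ users.
User $i$ has path loss coefficient $\gamma_i\ge0$ and channel
$\bh_i\sim\mathcal{CN}(\mathbf 0,\mathbf I_L)$, and the channels are
independent. The direction $\bv_i=\bh_i/\|\bh_i\|$ is isotropic, meaning
uniform on the unit sphere, and is independent of $\|\bh_i\|$.
\begin{itemize}
\item[A1)] \emph{Feedback.} User $i$ has a codebook of $2^{R_i}$ isotropic
vectors. All codewords are independent of each other and of the channels. The
user reports the codeword $\bp_i$ that maximizes $|\bv_i^\dagger\bp|$.
\item[A2)] \emph{Selection.} A set $\Aon$ of $s$ users is turned on, each with
power $\rho/s$, where $\rho>0$. The choice may use the system parameters, the
magnitudes $\|\bh_i\|$ and independent randomness. It does not use the
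directions or the codebooks.
\end{itemize}
Thus, given $\Aon$ and the magnitudes, the pairs $(\bv_i,\bp_i)$ are
independent and each $\bp_i$ is isotropic.

The beam $\bq_i$ is the normalized projection of $\bp_i$ on the orthogonal
complement of $\{\bp_j:j\in\Aon\setminus\{i\}\}$. With unit noise power, the
signal power, interference power and throughput of on-user $i$ are
\begin{gather*}
\Ps i=\frac{\rho\gamma_i}{s}|\bh_i^\dagger\bq_i|^2,\quad
\Pn i=\frac{\rho\gamma_i}{s}\sum_{j\in\Aon\setminus\{i\}}
|\bh_i^\dagger\bq_j|^2,\\
\I_i=\log\Big(1+\frac{\Ps i}{1+\Pn i}\Big).
\end{gather*}
Logarithms are natural. If $s>L$, all the projections vanish and the signal
power and throughput are zero, so we take $2\le s\le L$.

An isotropic vector is a normalized standard Gaussian vector, which gives the
following standard fact.
\begin{itemize}
\item[(F)] The projection of an isotropic vector of $\mathbb C^n$ on a fixed
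$k$-dimensional subspace, $1\le k<n$, has squared length distributed as
$\mathrm{Beta}(k,n-k)$. The mean is $k/n$ and the variance is at most $1/n$.
For $k=n-1$ the distribution function is $z^{n-1}$.
\end{itemize}

\section{Asymptotic Analysis}

In this section $L,m,s,R_i\to\infty$ with $m/L\to\bar m<\infty$,
$s/L\to\bar s\in[0,1]$ and $R_i/L\to\bar r_i\in(0,\infty)$.

\subsection{Overlap of Two Beams}

Each beam depends on all the reported codewords. The following identity
controls the resulting dependence.

\begin{prop}\label{prop:overlap}
For distinct on-users $j$ and $k$,
\[
\E|\bq_j^\dagger\bq_k|^2=\frac1{L-s+2}.
\]
\end{prop}

Appendix~\ref{app:overlap} contains the proof. The beams are therefore nearly
orthogonal when there are many spare antennas, whereas at $s=L$ their mean
squared overlap is $1/2$ however large the system is.

\subsection{Throughput of an On-User}

The main theorem is the following form of \cite[Theorem~1]{DLRG}. Put
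\[
d_i=2^{-\bar r_i},\qquad
\eta_i=\frac{\rho\gamma_i(1-d_i)}{1+\rho\gamma_id_i},
\]
and write
\[
f(\eta,y)=\log\Big(1+\eta\,\frac{1-y}{y}\Big).
\]

\begin{thm}\label{thm:main}
For every on-user $i$ and every $\bar s\in[0,1]$,
\begin{align}
\Ps i&\to\frac{\rho\gamma_i}{\bar s}(1-d_i)(1-\bar s),\label{eq:sig}\\
\I_i&\to f(\eta_i,\bar s)\label{eq:rate}
\end{align}
in probability. If $L-s\to\infty$, in particular if $\bar s<1$, then also
\begin{equation}\label{eq:int}
\Pn i\to\rho\gamma_id_i
\end{equation}
in probability. Conversely, if $\gamma_i>0$, then \eqref{eq:int} implies
$L-s\to\infty$.
\end{thm}

At $\bar s=0$, the limits in \eqref{eq:sig} and \eqref{eq:rate} are read as
$+\infty$ if $\gamma_i>0$ and as $0$ otherwise. The theorem is proved in
Appendix~\ref{app:main}.

\begin{remrk}
In \cite{DLRG}, \eqref{eq:int} is stated for all $\bar s\in[0,1]$ with no
condition on $L-s$. By the converse, that assertion fails for $s=L$.
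Theorem~\ref{thm:main} establishes each of the three original limits in every
case in which it is true.
\end{remrk}

\subsection{The Spatial Efficiency}

Now turn on the $s$ users with the largest $\eta_i$, breaking ties
independently of the channels and codebooks. The spatial efficiency is
\[
\bar\I(\bar s)=\lim\frac1L\sum_{i\in\Aon}\E[\I_i].
\]
Assume that the empirical distribution of $\eta_1,\dots,\eta_m$ converges
weakly to a probability measure $\mu$, and let
\[
\tau(u)=\sup\{\eta:\bar m\,\mu([\eta,\infty))>u\},\qquad 0<u<1,
\]
be the corresponding nonincreasing quantile function. To sum
Theorem~\ref{thm:main} over a growing set of users, the limits must be
understood uniformly:
\begin{gather}
\max_{i\le m}|R_i/L-\bar r_i|\to0,\label{eq:U1}\\
\lim_{K\to\infty}\limsup_{L\to\infty}\frac1L
\sum_{i:\,\eta_i>K}\log(1+\eta_i)=0.\label{eq:U2}
\end{gather}
Condition \eqref{eq:U2} is automatic if either the $\gamma_i$ or the
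$\bar r_i$ are bounded.

\begin{thm}\label{thm:eff}
Under these assumptions, $\bar\I(0)=\bar\I(1)=0$ and
\begin{equation}\label{eq:eff}
\bar\I(\bar s)=\int_0^{\bar s}f(\tau(u),\bar s)\,du,\qquad 0<\bar s<1.
\end{equation}
\end{thm}

The summation is carried out in Appendix~\ref{app:eff}. Splitting the integral
according to whether $\tau(u)>\tau(\bar s)$ or $\tau(u)=\tau(\bar s)$ gives
the two terms of the formula in \cite[Theorem~2]{DLRG}.

\begin{remrk}
Conditions \eqref{eq:U1} and \eqref{eq:U2} are not spelled out in \cite{DLRG},
but neither can be dropped. Take $\gamma_i=1$, with $R_i=L$ for $i\le\sqrt L$
and $R_i=\lceil\sqrt L\rceil$ otherwise. Then every $\bar r_i$ equals $1$, yet
the spatial efficiency is zero. Likewise, one user with $\log\gamma_i$ and
$\bar r_i$ of order $L^2$ leaves $\mu$ unchanged but makes the throughput per
antenna diverge. Theorem~\ref{thm:main} needs neither condition.
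\end{remrk}

The last result identifies the best load. Its hypothesis only excludes the
cases in which \eqref{eq:eff} is identically zero or infinite.

\begin{thm}\label{thm:opt}
Let $0<\int\log(1+\eta)\,d\mu<\infty$. The function \eqref{eq:eff} has
one-sided derivatives on $(0,1)$, with
$\bar\I'(\bar s+)\le\bar\I'(\bar s-)$. Exactly one $\bar s^*\in(0,1)$
satisfies
\begin{equation}\label{eq:crit}
\bar\I'(\bar s^*+)\le0\le\bar\I'(\bar s^*-),
\end{equation}
and it is the unique maximizer of $\bar\I$.
\end{thm}

Appendix~\ref{app:opt} gives the proof. The two derivatives are the lower and
upper limits of the difference quotient, so \eqref{eq:crit} is the criterion
of \cite[Theorem~3]{DLRG}.

\section{Finite Dimensional Systems}

The identities in Appendix~\ref{app:main} hold for finite $L$. They return the
two means on which the design rule of \cite[Section~IV]{DLRG} is based, and
also give a second moment.

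\begin{thm}
Let $\Aon$ be fixed and $i\in\Aon$. Put $Z=1-|\bv_i^\dagger\bp_i|^2$ and
$D=\E Z$. Then
\begin{align*}
\E\Ps i&=\frac{\rho\gamma_i}{s}
 \Big[(1-D)(L-s+1)+D\,\frac{s-1}{L-1}\Big],\\
\E\Pn i&=\frac{\rho\gamma_i}{s}\,\frac{L(s-1)}{L-1}\,D,\\
\E[\Pn i^2]&=\Big(\frac{\rho\gamma_i}{s}\Big)^2
 \frac{(L+1)(s-1)}{L-1}\\
 &\qquad\times\Big(s+\frac{s-2}{L-s+2}\Big)\E[Z^2].
\end{align*}
\end{thm}
\begin{IEEEproof}
Take $i=1$ and use \eqref{eq:split} below, with $\bw=\bg/\|\bg\|$. Given
$\alpha$ and the reported codewords, $\bw$ has mean zero, and
$|\bw^\dagger\bq_j|^2$ has mean $(1-|\bp_1^\dagger\bq_j|^2)/(L-1)$. Given
$\alpha$ and $\bp_1$, the mean of $|\bp_1^\dagger\bq_1|^2$ is $(L-s+1)/L$, by
isotropy and (F). With $\E\|\bh_1\|^2=L$, this proves the first two formulas.
The third follows from \eqref{eq:var}, the independence of $\|\bg\|$ and
$\bw$, and the moments $\E\|\bg\|^4=L(L-1)$ and $\E\|\bh_1\|^4=L(L+1)$.
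\end{IEEEproof}

\section{Conclusion}

Zero-forcing throughput concentrates because pairs of beams are nearly
orthogonal, and their overlap is governed by the number of spare antennas.
This gives an elementary proof of the limit theorem of \cite{DLRG} and
determines the exact range of its interference limit. A direct comparison of
two loads shows that the best load is unique, with or without mass points.

\appendix

\subsection{Proof of Proposition~\ref{prop:overlap}}\label{app:overlap}

Condition on the codewords reported by the other $s-2$ on-users. Their
orthogonal complement $\mathcal V$ has dimension $L-s+2$ almost surely. The
normalized projections $\ba,\bb$ of $\bp_j,\bp_k$ on $\mathcal V$ are
independent and isotropic in $\mathcal V$. With $c=\ba^\dagger\bb$, projecting
each away from the other gives
\[
\bq_j=\frac{\ba-\bar c\,\bb}{\sqrt{1-|c|^2}},\qquad
\bq_k=\frac{\bb-c\,\ba}{\sqrt{1-|c|^2}}.
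\]
Hence $\bq_j^\dagger\bq_k=-c$, and $\E|c|^2=1/(L-s+2)$ by (F).
\hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

Limits of random variables are in probability. Since
$\E(\|\bh_i\|^2/L-1)^4\le9/L^2$ and $m=O(L)$, a union bound gives
$\|\bh_i\|^2/L\to1$ uniformly over all users, so this holds however the
on-users are selected. By A2), the selection does not affect the law of the
directions and codebooks. We may thus label the on-users $1,\dots,s$ and take
$i=1$.

\subsubsection{Quantization Error}
Write $\bv_1=\alpha\bp_1+\mathbf e$ with $\mathbf e\perp\bp_1$, and let
$Z=\|\mathbf e\|^2=1-|\alpha|^2$. Given $\bv_1$, this is a minimum over
$2^{R_1}$ independent codewords, so by (F)
\begin{equation}\label{eq:Z}
\Pr(Z>z)=(1-z^{L-1})^{2^{R_1}},\qquad 0<z<1.
\end{equation}
The quantity $2^{R_1}z^{L-1}$ tends to $0$ for $z<d_1$ and to $\infty$ for
$z>d_1$. Hence $Z\to d_1$.

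Given $(\bv_1,\bp_1)$, any unitary map fixing $\bp_1$ preserves the joint law
of $\bp_2,\dots,\bp_s$, and hence that of the beams. Rotating $\mathbf e$ at
random within $\bp_1^\perp$ therefore leaves the joint law of the gains
$\bv_1^\dagger\bq_j$ unchanged. So we may take
\begin{equation}\label{eq:split}
\bv_1=\alpha\bp_1+\sqrt Z\,\frac{\bg}{\|\bg\|},
\end{equation}
where, given $\alpha,\bp_1,\dots,\bp_s$, the vector $\bg$ is standard complex
Gaussian in $\bp_1^\perp$. Note that $\|\bg\|^2/L\to1$. Put
$N_j=\bg^\dagger\bq_j$.

\subsubsection{Signal Power}
The number $|\bp_1^\dagger\bq_1|^2$ is the squared length of the projection of
$\bp_1$ on an independent subspace of dimension $L-s+1$. By (F) it tends to
$1-\bar s$. Also $N_1/\|\bg\|\to0$, because $\E|N_1|^2\le1$. Thus
\eqref{eq:split} gives
\begin{equation}\label{eq:gain}
|\bv_1^\dagger\bq_1|^2\to(1-d_1)(1-\bar s),
\end{equation}
which proves \eqref{eq:sig}.

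\subsubsection{Interference Power}
For $j\ge2$ we have $\bq_j\perp\bp_1$, so
\begin{equation}\label{eq:PS}
\begin{gathered}
\Pn1=\rho\gamma_1\,\frac{s-1}{s}\,\frac{\|\bh_1\|^2}{\|\bg\|^2}\,Z\,S,\\
S:=\frac1{s-1}\sum_{j=2}^s|N_j|^2.
\end{gathered}
\end{equation}
Given the reported codewords, $N_2,\dots,N_s$ are jointly Gaussian, each
$\mathcal{CN}(0,1)$. We can write $N_k=\kappa N_j+\sqrt{1-|\kappa|^2}\,N'$,
where $|\kappa|=|\bq_j^\dagger\bq_k|$ and $N'$ is an independent copy of
$N_j$. The conditional mean of $|N_j|^2|N_k|^2$ is then $1+|\kappa|^2$. So
$\E S=1$ and, by Proposition~\ref{prop:overlap},
\begin{equation}\label{eq:var}
\Var\,S=\frac1{s-1}+\frac{s-2}{s-1}\cdot\frac1{L-s+2}.
\end{equation}
If $L-s\to\infty$, Chebyshev's inequality gives $S\to1$, which proves
\eqref{eq:int}. Now \eqref{eq:rate} follows from \eqref{eq:sig} and
\eqref{eq:int} when $\bar s<1$, and from $0\le\I_1\le\Ps1\to0$ when
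$\bar s=1$.

For the converse, \eqref{eq:int} with $\gamma_1>0$ forces $S\to1$. Convexity
gives $\E S^4\le\E|N_2|^8=24$, so $\Var\,S\to0$. By \eqref{eq:var},
$L-s\to\infty$. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:eff}}\label{app:eff}

Define $Z$, $S$ and $\bg$ for on-user $i$ as in Appendix~\ref{app:main}. The
constants $C,C'$ do not depend on $i$ or $L$.

\subsubsection{A Moment Bound}
Discarding either the interference or the noise gives
\[
\frac sL\cdot\frac{\Ps i}{1+\Pn i}\le
\min\Big\{\frac{\rho\gamma_i\|\bh_i\|^2}{L},\ \frac{2\|\bg\|^2}{LZS}\Big\}.
\]
By \eqref{eq:Z}, $\Pr(Z\le z)\le2^{R_i}z^{L-1}$. With \eqref{eq:U1}, this shows
that $\log(1/Z)$ has root mean square at most $C(1+\bar r_i)$. By convexity,
$\log(1+1/S)$ is at most the average of the variables $\log(1+|N_j|^{-2})$, so
it has bounded second moment. Hence
\begin{align}
\sqrt{\E\I_i^2}
&\le\log\frac Ls+C+C\min\{\log(1+\rho\gamma_i),\bar r_i\}\nonumber\\
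&\le\log\frac Ls+C'\big(1+\log(1+\eta_i)\big),\label{eq:L2}
\end{align}
where we used $1+\eta_i\ge\frac12\min\{1+\rho\gamma_i,1/d_i\}$. Together with
\eqref{eq:U2}, this gives $\bar\I(0)=0$.

\subsubsection{Summation over the Users}
Let $0<\bar s\le1$ and fix $K$. We claim that $\E\I_i-f(\eta_i,\bar s)\to0$
uniformly over on-users with $\eta_i\le K$. Take any sequence of such users,
with $\gamma_i>0$ since the other case is trivial. Put
$\sigma_i=1/(\rho\gamma_i)$, so that $\eta_i=(1-d_i)/(\sigma_i+d_i)$. Pass to
a subsequence on which $\sigma_i\to\sigma\in[0,\infty]$ and
$d_i\to d\in[0,1]$. Then $\sigma+d\ge1/(1+K)$. By \eqref{eq:U1}, the
derivation of \eqref{eq:gain} and \eqref{eq:PS} applies with $Z\to d$, and
gives
\[
\frac{\Ps i}{1+\Pn i}
=\frac{(1-d)(1-\bar s)/\bar s+o(1)}{\sigma_i+(d+o(1))S}
\]
in probability. If $\bar s<1$, then $S\to1$. If $\bar s=1$, the numerator
tends to zero and $1/S$ is bounded in probability. In both cases
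$\I_i-f(\eta_i,\bar s)\to0$ in probability, and in mean by \eqref{eq:L2}. This
proves the claim.

By \eqref{eq:U2} and \eqref{eq:L2}, the users with $\eta_i>K$ are negligible
as $K\to\infty$. Therefore
\[
\frac1L\sum_{i\in\Aon}\E\I_i=\int_0^{s/L}f(\tau_L(u),\bar s)\,du+o(1),
\]
where $\tau_L(u)$ is the $\lceil uL\rceil$th largest $\eta_i$. Weak
convergence implies $\tau_L\to\tau$ almost everywhere, and \eqref{eq:U2} makes
the integrands uniformly integrable. This gives \eqref{eq:eff}, and also
$\bar\I(1)=0$ because $f(\eta,1)=0$. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:opt}}\label{app:opt}

Since $0\le f(\eta,y)\le\log(1+\eta)+\log(1/y)$, the function $\bar\I$ is
continuous on $[0,1]$ and zero at both ends. It is positive inside, because
$\tau>0$ near $0$. So it has a maximizer in $(0,1)$. For $x\in(0,1)$ put
\[
w(u)=\frac{\tau(u)}{x+(1-x)\tau(u)},\qquad
\ell=\frac1x\int_0^xw(u)\,du>0.
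\]
As $0\le w\le1/(1-x)$, we may differentiate under the integral sign to get
\[
\bar\I'(x\pm)=f(\tau(x\pm),x)-\ell.
\]
These derivatives are ordered as stated, and every maximizer satisfies
\eqref{eq:crit}. It remains to show that if $x$ satisfies \eqref{eq:crit},
then $\bar\I(y)<\bar\I(x)$ for every other $y\in(0,1)$.

By \eqref{eq:crit}, some $t\in[\tau(x+),\tau(x-)]$ has $f(t,x)=\ell$. Put
$z=x/y$ and $\delta=z-1\ne0$. For $u<x$ the change in throughput is
\[
f(\tau(u),y)-f(\tau(u),x)=\log(1+\delta w(u)).
\]
By Jensen's inequality, its average over $(0,x)$ is at most
$\log(1+\delta\ell)$. Here $1+\delta\ell>0$, being an average of positive
numbers. For the users who are added or removed, on either side of $x$,
\begin{align*}
\int_x^yf(\tau(u),y)\,du&\le(y-x)f(t,y)\\
&\le(y-x)\log\big(1+z(e^\ell-1)\big).
\end{align*}
The first step holds because $\tau\ge t$ to the left of $x$ and $\tau\le t$ to
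the right. The second holds because
\[
t\,\frac{1-y}{y}=z(e^\ell-1)\,\frac{1-y}{1-x},
\]
and the last fraction is below one exactly when $y>x$. Adding the two bounds
and using $(y-x)/x=-\delta/z$, we obtain
\begin{align*}
\frac{\bar\I(y)-\bar\I(x)}{x}
&\le\log(1+\delta\ell)-\frac\delta z\log\big(1+z(e^\ell-1)\big)\\
&=\int_0^\ell\big[\phi(\theta)-\phi(1-e^{-\theta})\big]\,d\theta,
\end{align*}
where $\phi(\theta)=\delta/(1+\delta\theta)$. On $[0,\ell]$ the denominator of
$\phi$ is positive and $\phi'=-\phi^2<0$. Since $0<1-e^{-\theta}<\theta$ for
$\theta>0$, the integral is negative. \hfill$\blacksquare$

\end{document}
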